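# The exceptional set in the reconstruction of stiffness tensors from slowness data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how often a small piece of the slowness surface fails to determine a three-dimensional stiffness tensor. The exceptional tensors form a set of codimension exactly six. Outside a set of codimension at least seven, the only ambiguity is the anomalous companion attached to a mirror plane. The smaller set cannot be dropped: we exhibit two positive triclinic tensors with the same irreducible slowness surface. Among media whose fastest wave is polarized within $39^\circ$ of the wave normal, the slowness polynomial determines the tensor without exception, with an explicit Lipschitz estimate. The main tool is a description of all pairs of Christoffel matrices sharing a characteristic polynomial with finitely many singular directions. No computer calculations are used.

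## 0. Prelude

A generic uniqueness theorem does not say which materials are exceptional. It also allows the exceptions to form a hypersurface, which the stiffness field of an inhomogeneous body may be unable to avoid.

For the recovery of a stiffness tensor from wave speeds, one source of exceptions is known. If a material has a mirror plane, its polarizations can be reflected without changing any speed. We show that all other sources together are strictly smaller. It follows that a typical three-dimensional body contains no exceptional point.

## 1. Introduction

### 1.1. The model

Let $E$ be the $21$-dimensional space of real tensors $a=(a_{ijkl})$ on $\mathbb R^3$ with $a_{ijkl}=a_{jikl}=a_{klij}$. Each is a quadratic form on the six-dimensional space $\mathrm{Sym}$ of symmetric matrices. The positive definite ones form the cone $E^+$. Put
$$\Gamma(p)_{il}=\sum_{j,k}a_{ijkl}p_jp_k,\qquad \chi_a(p,t)=\det(tI-\Gamma(p)).$$
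The matrix $\Gamma$ is the *Christoffel matrix*. For real $p$, its eigenvalues are $\lambda_1(p)\ge\lambda_2(p)\ge\lambda_3(p)$. By homogeneity, $\chi_a$ carries the same information as the *slowness polynomial* $\det(\Gamma(p)-I)$, whose real zero set is the *slowness surface* $S_a$. Objects belonging to a second tensor $a'$ carry a prime.

A *patch* is a nonempty relatively open subset of $S_a$. The *exceptional set* is the semialgebraic set
$$\mathcal E=\{a\in E^+:\text{ some patch of }S_a\text{ lies in }S_{a'}\text{ for some }a'\in E^+\setminus\{a\}\}.$$
We call a subset of $E$ *small* if it lies in a real algebraic set of dimension at most $14$.

Write $p\odot u=\frac12(pu^T+up^T)$ and $p^2=p\odot p$. The value of $a$ at $p\odot u$ is the biquadratic form
$$W(p,u)=u^T\Gamma(p)u=W(u,p).\tag{1}$$
The matrices $p\odot u$ are Zariski dense in the irreducible cubic $\det=0$, so $W$ determines $a$. Comparing dimensions shows that every biquadratic form symmetric in $p,u$ occurs. We identify $a$ with $W$.

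A *symmetry* of $a$ is an $R\in O(3)$ with $W(Rp,Ru)=W(p,u)$. The tensor is *triclinic* if its only symmetries are $\pm I$. A *mirror* is a symmetry that is a reflection in a plane, and $\mathcal M$ is the set of tensors having a mirror. For a mirror $R$, the form $W(p,Ru)$ is again symmetric. It defines the *anomalous companion* $a^R$, with Christoffel matrix $R\Gamma R$.

### 1.2. Departure point

De Hoop, Ilmavirta, Lassas and Várilly-Alvarado [dHILV] proved that a patch determines a generic planar stiffness tensor. In three dimensions they proved that a patch generically determines the slowness surface, and conjectured that it determines the tensor. In our notation this predicts $\dim\mathcal E\le20$. They also showed that a generic monoclinic tensor has exactly one companion among tensors with the same mirror.

### 1.3. Main results

The first three results concern the inverse problem.

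**Theorem A (The size of the exceptional set).** *There is a small set $\mathcal N$ with the following property. Let $a\in E^+\setminus\mathcal N$ and $a'\in E$, and suppose that a patch of $S_a$ lies in $S_{a'}$. Then either $a'=a$, or $a$ has exactly one mirror $R$ and $a'=a^R$. Moreover,*
$$\dim\mathcal E=\dim\mathcal M=15.$$

In particular the conjecture of [dHILV] holds. The following consequence needs more than generic uniqueness.

**Corollary.** *For an open dense set of smooth $E^+$-valued fields on a compact body in $\mathbb R^3$, the tensor at every point is determined by any patch of its slowness surface.*

The second result replaces genericity by a physical condition. For $0<\kappa\le1$, let $E_\kappa$ be the set of tensors such that, for each unit vector $p$, the eigenvalue $\lambda_1(p)$ has a unit eigenvector $u$ with $(u\cdot p)^2\ge\kappa$. Note that $\cos^239^\circ>3/5$.

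**Theorem B (Nearly longitudinal media).** *If $\kappa>3/5$, then all $a,a'\in E_\kappa$ satisfy*
$$\max_{|p|=|u|=1}|W(p,u)-W'(p,u)|\le\frac{23}{5\kappa-3}\,\max_{i,\ |p|=1}|\lambda_i(p)-\lambda_i'(p)|.$$
*Thus the slowness polynomial is injective on $E_\kappa$. If $a\in E_\kappa$ is positive and $S_a$ contains no ellipsoid, then any patch determines $a$ within $E_\kappa$.*

One might hope that Theorem A holds for every triclinic tensor, at least when the whole surface is known. This is false.

**Theorem C (Triclinic companions).** *The two tensors with Voigt matrices*
$$\begin{pmatrix}10&-3&-1&\mp3&0&0\\-3&17&-1&0&\pm4&0\\-1&-1&1&0&0&0\\\mp3&0&0&2&0&0\\0&\pm4&0&0&2&0\\0&0&0&0&0&2\end{pmatrix}$$
*are positive and triclinic. They have the same polynomial $\chi_a$, and it is irreducible.*

Theorem A rests on two algebraic results. Let $\Sigma_a\subset\mathbb P^2=\mathbb P^2(\mathbb C)$ be the set of directions $p$ over which the hypersurface $\chi_a=0$ has a singular point $(p,t)$.

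**Theorem D (Structure of companions).** *Let $a,a'\in E$, with $\Sigma_a$ finite. Then $\chi_a=\chi_{a'}$ if and only if one of the following holds, with all data real.*

- (I) *$\Gamma'=Q^T\Gamma Q$ for a constant $Q\in SO(3)$.*
- (II) *$\Gamma=qI\pm M^TM$ and $\Gamma'=qI\pm MM^T$, with the same sign. Here $M$ is a $3\times3$ matrix of linear forms and $q$ is a quadratic form.*
- (III) *$c\Gamma=rI+M^TM$ and $c\Gamma'=rI+MM^T$. Here $M$ is a $3\times3$ matrix of quadratic forms, $r$ is a quartic form, and $c$ is a nondegenerate indefinite quadratic form.*

**Theorem E (Small loci).** *The following sets of tensors $a$ are small:*

1. *those satisfying* (II) *for some $a'\in E$, possibly equal to $a$;*
2. *those with $\Sigma_a$ infinite;*
3. *those with $\Sigma_a$ finite that satisfy* (III) *for some $a'\in E$.*

**Remarks.**

1. We do not determine $\mathcal E\setminus\mathcal M$ exactly, and we do not claim that the constant $3/5$ is optimal.
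2. Isotropic tensors show that the ellipsoid hypothesis in Theorem B cannot simply be omitted.
3. Theorem B fails in dimensions $n\ge4$, even for $\kappa=1$. For skew $J$, the eigenvalues belonging to $|p|^2|u|^2+2(p\cdot u)^2+\varepsilon(Jp\cdot u)^2$ depend only on $J^TJ$, which need not determine $\pm J$.

### 1.4. Related results

Helbig and Carcione [HC] constructed anomalous companions by sign changes, and the construction $a\mapsto a^R$ is taken from them and from [dHILV]. For planar companions and singularities, see [ISS], [CdHIKK] and the references there. Norris [N] recovers the moduli from entire Christoffel matrices, which include polarizations. Bóna, Diner, Kochetov and Slawinski [BDKS] point out that symmetry may increase in passing from the Christoffel matrix to the wavefronts. Theorem C is a triclinic instance of this.

Comparing determinantal representations through sheaves is a classical method; see [B, KV]. Brassil and Reichstein [BR] prove generic finiteness for symmetric linear representations. Our analysis of a bundle along pencils of lines follows the standard method of Van de Ven and Grauert–Mülich; see [OSS].

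### 1.5. Outline

Section 2 treats the basic examples and proves Theorem C. Section 3 proves Theorems A and B. Section 4 proves Theorems D and E.

## 2. Sources of companions: two case studies

We extend dot products bilinearly to $\mathbb C^3$, and write $|p|^2=p\cdot p$ and $G(u)=u^TGu$. Let $\Omega\subset\mathbb P^2$ be the conic $|u|^2=0$.

We also regard $W$ as the symmetric bilinear form on $\mathrm{Sym}$ with $W[p^2,u^2]=W(p,u)$. Three consequences of (1) will be used repeatedly.

- (S1) The quadratic form $W(\cdot,u)$ has matrix $\Gamma(u)$.
- (S2) The quadratic form $\operatorname{tr}\Gamma(p)$ has matrix $\sum_i\Gamma(e_i)$.
- (S3) Prescribing $W[X,\cdot]$ for all $X$ in a subspace of dimension $2$, $3$ or $4$ leaves at most $10$, $6$ or $3$ parameters, respectively.

Semialgebraic sets of dimension at most $14$ are small. So are the real points of complex constructible sets of that dimension, and we may therefore count parameters over either field.

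### 2.1. Constant changes of polarization

Let $\mathcal C$ be the set of tensors for which $W(p,Qu)$ is symmetric for some $Q\in SO(3)\setminus\{I\}$.

**Proposition 1.**

(a) *Both $\mathcal M$ and $\mathcal E\cap\mathcal M$ have dimension $15$.*

(b) *If the rotation $Q$ above is a half-turn, then $-Q$ is a mirror. The tensors admitting any other $Q\ne I$ form a small set.*

(c) *Each of the following conditions defines a small set: $a$ has two mirrors; $\Gamma$ has a constant real eigenvector; $\Gamma(u)=0$ for some $u\in\Omega$.*

*Proof.* (a) A reflection $R$ splits $\mathrm{Sym}$ into eigenspaces of dimensions $4$ and $2$. The tensors with mirror $R$ therefore form a $13$-dimensional space. The normal of a mirror is an eigenvector of the form $\operatorname{tr}\Gamma$, which has distinct eigenvalues for a general member of this space. Varying $R$ gives dimension $15$.

For $R=\operatorname{diag}(1,1,-1)$, the linear map $a\mapsto a^R$ is not the identity. It fixes $|p|^2|u|^2+2\sum p_i^2u_i^2$, whose Voigt matrix has eigenvalues $4,4,1,1,1,1$. For general nearby $a$ with mirror $R$, the tensors $a$ and $a^R$ are distinct and positive.

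(b) The condition says $W(p,Qu)=W(Qp,u)$. For a half-turn, this makes $Q$ a symmetry. In general it says that distinct eigenspaces of $Q$ on $\mathrm{Sym}\otimes\mathbb C$ are $W$-orthogonal. The eigenvalues are $1,1,e^{\pm i\theta},e^{\pm2i\theta}$. For $0<\theta<\pi$, each has multiplicity at most two. This leaves at most $9$ parameters for $W$ and $3$ for $Q$.

(c) The members of $\mathcal M$ for which $\operatorname{tr}\Gamma$ has a repeated eigenvalue form a small set. For the others, two mirrors must be perpendicular, which leaves $9+3$ parameters. If $e_3$ is a constant eigenvector, $W$ annihilates $e_1\odot e_3$ and $e_2\odot e_3$. If $\Gamma(u)=0$, it annihilates $u^2$ and $\bar u^2$. Each of these cases has at most $10+2$ parameters. ∎

### 2.2. A triclinic pair

*Proof of Theorem C.* Set
$$M_+=\begin{pmatrix}3p_1&-p_3&-p_2\\p_3&4p_2&p_1\\p_2&-p_1&0\end{pmatrix},\qquad M_-=M_+^T.$$
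The matrices $\Gamma_\pm=|p|^2I+M_\pm^TM_\pm$ have the same characteristic polynomial. Their forms are
$$W_\pm=|p|^2|u|^2+\big(3p_1u_1\mp(p_2u_3+p_3u_2)\big)^2+\big(4p_2u_2\pm(p_1u_3+p_3u_1)\big)^2+(p_1u_2-p_2u_1)^2.$$
These are symmetric in $p,u$, and expanding them gives the stated Voigt matrices. The Schur complement of the lower right block $\operatorname{diag}(1,2,2,2)$ is $\left(\begin{smallmatrix}9/2&-4\\-4&8\end{smallmatrix}\right)$, so both tensors are positive.

Since $\operatorname{tr}\Gamma_\pm=14p_1^2+21p_2^2+5p_3^2$, any symmetry is $\operatorname{diag}(s_1,s_2,s_3)$ with $s_i=\pm1$. The nonzero components $a_{1123}$ and $a_{2213}$ force $s_1=s_2=s_3$.

The characteristic polynomial of $M_+^TM_+$ is
$$t^3-\sigma_1t^2+\sigma_2t-(3p_1^3+4p_2^3)^2,\qquad \sigma_2(e_3)=1.$$
If it were reducible, some quadratic form $q$ would be a root. This $q$ would divide the last term, so it would be nonzero and independent of $p_3$. After substituting $t=q$, the coefficient of $p_3^4$ is $q$, a contradiction. ∎

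The two tensors are mirror images of each other in the plane $p_3=0$. Their slowness surface is symmetric in this plane, although neither tensor is.

## 3. Inverse problems proofs

**Lemma 2.** *Let $a\in E^+$. If $\chi_a$ is reducible, then $S_a$ contains an ellipsoid. If $\chi_a$ is irreducible and a patch of $S_a$ lies in $S_{a'}$, then $\chi_a=\chi_{a'}$.*

*Proof.* A reducible $\chi_a$ has a factor $t-q(p)$. The quadratic form $q$ is an eigenvalue of $\Gamma$, hence positive definite, and $\{q=1\}\subset S_a$.

In the second case, $\Gamma(p)$ and $\Gamma'(p)$ share an eigenvalue on an open cone. The resultant of $\chi_a$ and $\chi_{a'}$ in $t$ therefore vanishes identically. These monic cubics have a common factor, so they are equal. ∎

### 3.1. Proof of Theorem A

Let $\mathcal N$ be the union of the small sets in Proposition 1 and Theorem E. For $a\notin\mathcal N$, the set $\Sigma_a$ is finite, so $\chi_a$ is irreducible by Lemma 4 below. Lemma 2 gives $\chi_a=\chi_{a'}$.

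Theorems D and E leave only case (I). By Proposition 1, either $Q=I$ or $-Q$ is the unique mirror of $a$. In particular $\mathcal E\subset\mathcal M\cup\mathcal N$, and Proposition 1(a) gives the dimension. ∎

*Proof of the Corollary.* Let $Z$ be the Zariski closure of $\mathcal M\cup\mathcal N$. Avoiding $Z$ is an open condition on a field $a(x)$. The set of differences $z-a(x)$ with $z\in Z$ has measure zero in $E$, because $15+3<21$. Thus almost every constant translate of the field avoids $Z$. ∎

### 3.2. Proof of Theorem B

Let $\varepsilon$ be the maximum on the right side of the estimate. Put
$$D=W-W',\qquad h(p)=D(p,p),\qquad \tau=\operatorname{tr}(\Gamma-\Gamma').$$
Let $H$ and $T$ be the maxima of $|h|$ and $|\tau|$ on the unit sphere. Then $T\le3\varepsilon$.

For an orthonormal frame $p,y,n$ we have $\tau(p)=h(p)+D(p,y)+D(p,n)$. Combining the three such identities with the symmetry of $D$ gives
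$$2D(p,y)=h(n)-h(p)-h(y)+\tau(p)+\tau(y)-\tau(n).$$
Hence $|D(p,y)|\le\frac32(H+T)$. For $u=p\cos\theta+y\sin\theta$, symmetry also gives
$$D(p,u)=h(p)\cos^2\theta+\tfrac12\partial_yh(p)\sin\theta\cos\theta+D(p,y)\sin^2\theta.\tag{2}$$

After exchanging the tensors if necessary, choose a unit $p$ with $h(p)=H$. The middle term of (2) vanishes there. Let $u$ be a unit eigenvector for $\lambda_1'(p)$ with $(u\cdot p)^2\ge\kappa$. Since $W(p,u)\le\lambda_1(p)$,
$$\varepsilon\ge\lambda_1(p)-\lambda_1'(p)\ge D(p,u)\ge\kappa H-\tfrac32(1-\kappa)(H+T).$$
Therefore $(5\kappa-3)H\le2\varepsilon+\frac65T\le\frac{28}5\varepsilon$.

On a great circle, $h$ is a trigonometric polynomial of degree at most four. Bernstein's inequality gives $|\partial_yh|\le4H$. For arbitrary unit $p,u$, formula (2) now yields
$$|D(p,u)|\le\tfrac52H+\tfrac32T\le\frac{14\varepsilon}{5\kappa-3}+\frac{9\varepsilon}2\le\frac{23\varepsilon}{5\kappa-3}.$$
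The statement about patches follows from Lemma 2. ∎

## 4. The algebraic geometry of isospectral Christoffel matrices

### 4.1. Algebro-geometric set-up

Write $X_0$ for the traceless part of a matrix $X$. Put $A=\Gamma_0$ and $f(p,t)=\det(tI-A(p))$. Shifting $t$ shows that $f$ and $\chi_a$ have the same set $\Sigma=\Sigma_a$ of singular directions.

**Lemma 3.** *Let $B(p)$ be a complex symmetric $3\times3$ matrix of quadratic forms with characteristic polynomial $f$. A point $(p,t)$ is singular on $f=0$ if and only if one of the following holds:*

- *$B(p)-tI$ has rank at most one;*
- *there is $u\in\Omega$ such that $B(p)u=tu$ and the form $x\mapsto u^TB(x)u$ has zero differential at $p$.*

*Proof.* We have $df=\operatorname{tr}\big(\operatorname{adj}(tI-B)(I\,dt-dB)\big)$. On $f=0$, the adjugate vanishes if the rank is at most one. Otherwise it is a nonzero multiple of $uu^T$, where $u$ spans the kernel. ∎

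For $B=A$, directions of the first kind are the complex *acoustic axes*. By (S1), the differential condition in the second alternative reads $\Gamma(u)p=0$.

**Lemma 4.** *If $\Sigma$ is finite, then $f$ is irreducible over $\mathbb C$, and $\partial_{p_0}f\ne0$ for every nonzero $p_0\in\mathbb C^3$.*

*Proof.* A product $(t-q)g$ is singular over the infinite set $g(p,q(p))=0$.

Suppose $\partial_{p_0}f=0$. As $f$ is real, we may take $p_0$ real, say $p_0=e_3$. Then $\operatorname{tr}A^2$ is independent of $p_3$. The real polynomial matrix $A$ is bounded in $p_3$, so it too is independent of $p_3$.

Thus $\partial_3\Gamma(p)=2(m\cdot p)I$ for some vector $m$. By (1), this says $\Gamma(u)e_3=|u|^2m$. The off-diagonal entries of $\Gamma(u)$ do not involve $u_3$, so $m_1=m_2=0$. Then $e_3$ is a constant eigenvector, contradicting irreducibility. ∎

**Lemma 5.** *A complex $3\times3$ matrix $N$ of linear forms with $N^TN=\delta I$ and $\delta\ne0$ is a linear form times a constant element of $SO_3(\mathbb C)$.*

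*Proof.* Since $\delta^3=(\det N)^2$, we may choose coordinates with $\delta=x_1^2$. Then $N=Q(x_1I+\sum_{j>1}x_jK_j)$ with $Q$ orthogonal, $K_j$ skew and $K_j^2=0$. The square of the skew matrix $v\mapsto k\times v$ is $kk^T-|k|^2I$, which vanishes only for $k=0$. ∎

We use three standard facts about vector bundles.

- (V1) A reflexive sheaf on a smooth surface is locally free. Sections of a vector bundle on such a surface extend across finite sets [OSS, Ch. II, §1.1].
- (V2) A vector bundle on $\mathbb P^2$ that is trivial on every line is trivial [OSS, Ch. I, Theorem 3.2.1].
- (V3) In a connected family of bundles $\mathcal V$ on $\mathbb P^1$ with nondegenerate $\mathcal O$-valued quadratic forms, the parity of $h^0(\mathcal V(-1))$ is constant [M].

### 4.2. The bundle of intertwiners

Each alternative in Theorem D implies $\chi_a=\chi_{a'}$, because $M^TM$ and $MM^T$ have the same characteristic polynomial. For the converse, assume throughout this subsection that $\chi_a=\chi_{a'}$, that $\Sigma$ is finite, and that (I) fails.

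Let $\mathcal H$ be the kernel of
$$\mathcal O_{\mathbb P^2}^{\,9}\to\mathcal O_{\mathbb P^2}(2)^9,\qquad M\mapsto MA-A'M.$$
It is reflexive, hence a vector bundle. For $p\notin\Sigma$, Lemma 3 shows that $A(p)$ and $A'(p)$ are cyclic matrices. They are therefore similar, and the fibre of $\mathcal H$ is the three-dimensional space
$$H_p=\{M:MA(p)=A'(p)M\}=M_*\,\mathbb C[A(p)],$$
with $M_*$ invertible.

For $M,N\in H_p$, the product $M^TN$ commutes with $A(p)$. Hence it has a unique expression
$$M^TN=\beta(M,N)A^2+\gamma(M,N)A+\delta(M,N)I.\tag{3}$$
In particular it is symmetric. By (V1), the coefficients extend to symmetric bilinear forms on $\mathcal H$ with values in $\mathcal O(-4)$, $\mathcal O(-2)$ and $\mathcal O$.

The coefficient of $t^2$ in $xy$ is a nondegenerate pairing on $\mathbb C[t]/(f(p,t))$, and $M_*^TM_*$ is a unit of this algebra. So $\beta$ is nondegenerate off $\Sigma$. Its determinant cannot have isolated zeros, so it is nondegenerate everywhere.

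We record two consequences of (3).

- There is no nonzero constant intertwiner. Otherwise there would be a real one. It would satisfy $\beta=\gamma=0$ for degree reasons, giving (I).
- If $A(p)$ has distinct eigenvalues and $0\ne M\in H_p$, then $M^TM\ne0$, because $\mathbb C[A(p)]$ is reduced.

Call a line $\ell\subset\mathbb P^2$ *special* if a constant $Q\in SO_3(\mathbb C)$ satisfies $QA=A'Q$ along $\ell$.

**Lemma 6.** (a) *No rational map $Q:\mathbb P^2\dashrightarrow SO_3(\mathbb C)$ satisfies $QA=A'Q$.* (b) *There are only finitely many special lines.*

*Proof.* (a) Near $p\notin\Sigma$, write $Q=M_*x(A)$, where $M_*$ is an invertible local section and $x$ is a rational function on $f=0$. The identity $x^2M_*^TM_*=1$ shows that $x^2$ is regular. The hypersurface is smooth there, so $x$ is regular. Thus $Q$ is regular off $\Sigma$ and hence constant, a contradiction.

(b) Otherwise there is an irreducible curve of pairs $(\ell,Q)$ on which $\ell$ is nonconstant. The matrix $Q$ is also nonconstant, since there is no constant intertwiner. Parametrize the curve near a general point, regard $\ell_s$ as a linear form, and write
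$$Q_sA-A'Q_s=\ell_sN_s.$$
At the point $p_s$ defined by $\ell_s=\dot\ell_s=0$, both $Q_s$ and $\dot Q_s$ are intertwiners. The matrix $Q_s^T\dot Q_s$ is nonzero and skew, so (3) forces $p_s\in\Sigma$. Thus all the lines pass through one point $p_0$.

By (a), a general line through $p_0$ carries two different matrices $Q_1,Q_2$. By (3), $Q_1^TQ_2$ is symmetric, so it is a half-turn. Its axis is an eigenvector of $A$ along the entire line.

The lift of $\partial_{p_0}$ to $f=0$ therefore annihilates the eigenvector map $\{f=0\}\dashrightarrow\mathbb P^2$ on a set that dominates $\mathbb C^3$. By irreducibility it does so identically. All three eigenprojections of $A$ are then annihilated by $\partial_{p_0}$, so $\partial_{p_0}A$ commutes with $A$.

Expand $\partial_{p_0}A$ in $A^2,A,I$ as in (3). The first two coefficients are regular off $\Sigma$ and have negative degree, so they vanish. Taking traces gives $\partial_{p_0}A=0$, contradicting Lemma 4. ∎

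*Proof of Theorem D.* The bundle $\mathcal V=\mathcal H(2)$ is self-dual through $\beta$. On each line,
$$\mathcal V|_\ell\cong\mathcal O(k_\ell)\oplus\mathcal O\oplus\mathcal O(-k_\ell).$$
Here $0\le k_\ell\le2$, because $\mathcal H|_\ell$ injects into $\mathcal O_\ell^9$.

If $k_\ell=2$, there is a nonzero constant intertwiner $M$ on $\ell$, and $M^TM=\delta I$ for degree reasons. Unless $\ell$ lies in the discriminant curve of $f$, we have $\delta\ne0$, and $\ell$ is special. Hence only finitely many lines have $k_\ell=2$.

*Case 1: the general line has $k_\ell=1$.* Fix a general point $p$. No line through $p$ is special, and all of them have $k_\ell=1$ by semicontinuity. Let $M_\ell$ generate $H^0(\mathcal H(1)|_\ell)$. It is a linear matrix on $\ell$ with $M_\ell(p)\ne0$ and $\beta(M_\ell,M_\ell)=0$. The constant $\gamma(M_\ell,M_\ell)$ is nonzero, since otherwise Lemma 5 would make $\ell$ special.

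Thus $\ell\mapsto[M_\ell(p)]$ is a morphism from the pencil of lines through $p$ to the conic $\{\beta=0\}\subset\mathbb P(H_p)$. It misses the nonempty set $\{\beta=\gamma=0\}$, so it is constant.

Its value is a rational function of $p$. Represent it by a homogeneous polynomial intertwiner $M$ with coprime entries. On a general line, the entries remain coprime and $M$ is proportional to $M_\ell$. So $M$ is linear. Taking a real or imaginary part, we may assume it is real.

Now $M^TM=\gamma A+\delta I$ with a constant $\gamma\ne0$. Since $f$ is irreducible, $\det M\ne0$. Conjugating by $M$ gives $MM^T=\gamma A'+\delta I$. After rescaling, this is (II).

*Case 2: the general line has $k_\ell=0$.* The bundles $\mathcal V|_\ell(-1)$ have Euler characteristic zero. The lines with $k_\ell>0$ are therefore locally the zeros of a determinant, and form a curve or the empty set. By (V3) they all have $k_\ell=2$. So there are none, and $\mathcal V$ is trivial by (V2).

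The space $V=H^0(\mathcal V)$ of quadratic intertwiners has dimension three and carries the constant nondegenerate form $\beta$. Evaluation identifies $V$ with $H_p$ for $p\notin\Sigma$. Right multiplication by $A(p)$ thus defines $B(p)\in\operatorname{End}V$, with characteristic polynomial $f$. Multiplying (3) by $A$ and using $\operatorname{tr}A=0$ gives
$$\beta(M,B(p)N)=\gamma(M,N)(p).$$
In a $\beta$-orthonormal basis, $B$ is therefore a symmetric matrix of quadratic forms. Put $c_M=\gamma(M,M)$.

We claim that $c_M$ is nondegenerate for general $\beta$-isotropic $M$. Otherwise, parametrize the isotropic conic by $M_s$, and choose a singular point $p_s$ of $c_{M_s}$ rationally in $s$. Differentiating $c_{M_s}(p_s)=0$ shows that $B(p_s)M_s$ is orthogonal to both $M_s$ and $\dot M_s$. It is therefore proportional to $M_s$. By Lemma 3, $p_s\in\Sigma$, so $p_s=p_0$ is constant. Then $\beta(M_s,(\partial_{p_0}B)M_s)=0$ for all $s$. This makes $\partial_{p_0}B$ scalar, hence zero, contradicting Lemma 4.

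Also, $c_M\ne0$ for every nonzero isotropic $M$. Otherwise $M^TM=\delta I$, and $\delta M/\det M$ would contradict Lemma 6(a).

Choose a real $p\notin\Sigma$ outside the finitely many degenerate conics $c_M=0$. The real symmetric matrices $A(p)$ and $A'(p)$ are intertwined by a real orthogonal matrix. The unique $M\in V$ taking that value at $p$ is real. By (3), it is isotropic and satisfies $c_M(p)=0$. So $c=c_M$ is nondegenerate and indefinite, and $M^TM=cA+\delta I$. As in Case 1, $MM^T=cA'+\delta I$. This is (III). ∎

### 4.3. Two parameter counts

**Lemma 7.** *The tensors with $\operatorname{rank}\Gamma(u)\le1$ at four distinct points of $\Omega$ form a small set.*

*Proof.* Write $W(p,u_j)=\phi_j(p)^2$ with $\phi_j$ linear. Any three of the $u_j$ form a basis. The six numbers $W(u_j,u_k)$ with $j<k$ therefore determine all the $\phi_j$ up to finitely many choices. The four matrices $u_j^2$ are independent. By (S3), there are at most $4+6+3=13$ complex parameters. ∎

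To apply this, note that a real symmetric $G$ with distinct eigenvalues has four simple zeros on $\Omega$.

At an acoustic axis, the matrix $A-tI$ has rank at most one and trace $-3t$. Hence $(A-tI)^2=-3t(A-tI)$, which gives
$$(A^2)_0=-tA.\tag{4}$$
Conversely, if $A$ and $(A^2)_0$ are dependent, then $A$ is not cyclic. So the acoustic axes are cut out by sextics.

**Lemma 8.** *The tensors with a complex line of acoustic axes form a small set.*

*Proof.* On the line, either $A=0$, or $t$ is rational by (4). As a root of the monic polynomial $f$, it is then a quadratic form. By unique factorization, the restriction of $\Gamma$ to the line is
$$qI+vv^T\quad\text{or}\quad qI+\rho\,ww^T,$$
with $v$ linear, $w$ constant, and $q,\rho$ quadratic.

Given the line and the second summand, (1) determines $q$ up to a multiple of $|p|^2$. By (S3), six further parameters determine $W$. The second form gives at most $2+5+1+6=14$ complex parameters.

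The first form gives $2+6+1+6=15$, and we can remove one. Lines tangent to $\Omega$ depend on only one parameter. Any other line meets $\Omega$ in two points $u_\pm$, and (1) imposes the nontrivial equation $(v(u_+)\cdot u_-)^2=(v(u_-)\cdot u_+)^2$. ∎

### 4.4. Linear intertwiners

*Proof of Theorem E(1).* By Lemma 8 we may assume that $M(p)$ has generic rank at least two. Write
$$M(p)=\sum p_iM_i,\qquad M(p)u=b(p,u)+C(p\times u),$$
where $b$ is symmetric bilinear and $C$ is a matrix. Let $C'$ be the corresponding matrix for $M^T$. For symmetric $K$ we have the identities
$$|M(p)u|^2-|M(u)p|^2=4\,C^Tb(p,u)\cdot(p\times u),$$
$$K(p)|u|^2-K(u)|p|^2=(Kp\times u+Ku\times p)\cdot(p\times u).$$
A symmetric bilinear map is everywhere orthogonal to $p\times u$ exactly when its diagonal has the form $(n\cdot p)p$. It follows that $qI\pm M^TM$ is a Christoffel matrix for some $q$ exactly when $C^Tb(p,p)$ belongs to
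$$\mathcal L=\{Kp\times p+(n\cdot p)p:\ K=K^T,\ \operatorname{tr}K=0,\ n\in\mathbb R^3\}.$$
In that case $M$ and the sign determine $q$ up to a multiple of $|p|^2$.

The space $\mathcal L$ is rotation invariant and has dimension $8$. The third component of one of its elements vanishes exactly when
$$K_{11}=K_{22},\qquad K_{12}=0,\qquad n=(K_{23},-K_{13},0).$$
This leaves dimension $3$. If the second component also vanishes, then $K=0$ and $n=0$.

So for $C$ of rank $3,2,1$, the admissible $b$ form vector spaces of dimensions $8$, $3+6$, $12$. The matrices of these ranks form manifolds of dimensions $9,8,5$. The admissible $M$ with $C\ne0$ therefore form three real analytic vector bundles, each of total dimension $17$.

In case (II), the traces of $\Gamma$ and $\Gamma'$ agree. By (S2), $\sum M_i^TM_i=\sum M_iM_i^T$. Hence
$$\Theta(M):=\operatorname{tr}\Big[\Big(\sum M_i^TM_i\Big)^2\Big]-\operatorname{tr}\Big[\Big(\sum M_iM_i^T\Big)^2\Big]=0.$$
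At $b=0$ and $C=\operatorname{diag}(1,0,0)$, the two sums are $\operatorname{diag}(0,1,1)$ and $\operatorname{diag}(2,0,0)$, so $\Theta\ne0$. This point lies in the closure of every connected component of the three bundles. The zero set $\mathcal T$ of $\Theta$ in these bundles thus has dimension at most $16$.

Left multiplication by $SO(3)$ preserves $\mathcal T$ and $M^TM$, and is free on matrices of generic rank at least two. Tensors with $C\ne0$ therefore depend on at most $16-3+1=14$ parameters.

Suppose now that $C=0$, so that $q=\lambda|p|^2$. There are three cases.

- If $C'=0$, the trilinear form $v\cdot M(p)u$ is totally symmetric. This gives $10+1$ parameters.
- If $C'\ne0$ and $a\notin\mathcal C$, consider the map $(Q,M)\mapsto QM^T\in\mathcal T$, for $Q\in SO(3)$ and such $M$. It is injective: if $M$ and $MQ$ both have $C=0$, then $W(p,Qu)$ is symmetric, so $Q=I$. Again there are at most $13+1$ parameters.
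- If $a\in\mathcal C$, Proposition 1(b) lets us assume that $a$ has a mirror. Since $M(p)u$ is linear in $p\odot u$, the stiffness tensor of $W-\lambda|p|^2|u|^2$ has rank at most three. The mirror splits it into blocks of sizes $4$ and $2$. Such matrices have at most $9$ parameters, giving $9+1+2$ in total. ∎

### 4.5. Curves of singular points

*Proof of Theorem E(2).* Let $\Sigma$ be infinite. We discard the small sets of Proposition 1(c), Lemmas 7 and 8, and Theorem E(1).

*Case 1: there is a curve of acoustic axes, and $A(p_0)=0$ for some $p_0\in\mathbb P^2$.*

Let $Z$ be an irreducible curve of axes. Its degree is between $2$ and $6$. The matrix $A$ does not vanish identically on $Z$, since otherwise it would be a form times a constant matrix and have a constant real eigenvector.

Consider the constructible family of complex triples $(W,p_0,Z)$ with these properties and with $\Gamma\ne0$ everywhere on $\Omega$. Take a general triple in any component. By generic smoothness, each tangent vector $\dot W$ to the projection of that component lifts to an analytic arc of triples. It suffices to find seven independent linear conditions on $\dot W$.

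Differentiating $A(p_0)=0$ gives $\dot A(p_0)\in\operatorname{im}dA(p_0)$. This image has dimension at most two, by Euler's identity. Hence $\dot W[p_0^2,Y]=0$ for all $Y$ in a three-dimensional space of traceless matrices.

At a general $p\in Z$ we have $A(p)=(v^2)_0$ with $v\ne0$. Such matrices form a smooth threefold. Let $T$ be its tangent space at $A(p)$. The map $dA(p)$ sends the tangent plane of the cone over $Z$ into $T$, so $T+\operatorname{im}dA(p)$ has dimension at most four. Moving $p$ along with the curve shows that this space contains $\dot A(p)$. Choose a nonzero traceless $Y(p)$ orthogonal to it, rationally in $p$. Then
$$\dot W[p^2,Y(p)]=0.$$

If $Y(p)$ were always proportional to $p_0^2$, we would have $p_0\in\Omega$. Orthogonality to $\operatorname{im}dA(p)$ would give $\Gamma(p_0)p=0$ on $Z$. Then $\Gamma(p_0)=0$, which is excluded.

The squares of points of $Z$ span at least five dimensions. So for general $p_1,\dots,p_4\in Z$ and each $j\ge1$, neither $p_j^2$ nor $Y(p_j)$ lies in the span of the $p_i^2$ with $0\le i\le4$, $i\ne j$. There is thus a symmetric form that annihilates this span and has nonzero value at $(p_j^2,Y(p_j))$. This proves that the four conditions at the $p_j$ and the three at $p_0$ are independent.

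*Case 2: there is a curve of acoustic axes, and $A$ has no zeros.*

Let $Z=\{c=0\}$ be the reduced union of all curves of axes. It is real, contains no line, and has degree $d\ge2$. By (4), $t$ is a regular section of $\mathcal O_Z(2)$. Since $H^1(\mathbb P^2,\mathcal O(2-d))=0$, it extends to a real quadratic form $q$.

Put $B=A-qI$. Then $\operatorname{adj}B=cN$, where $N$ is real and symmetric of degree $4-d$. We have $N\ne0$, since not every direction is an axis.

Suppose $d\ge3$. If $\det B=0$, then $N$ has rank one and degree at most one. It is a form times a constant $vv^T$, and $v$ is a constant real eigenvector. If $\det B\ne0$, the identity $(\det B)^2=c^3\det N$ gives $c^2\mid\det B$, so $d=3$. Taking adjugates again shows that $B$ is a constant multiple of $\operatorname{adj}N$. By Cayley–Hamilton, $\operatorname{adj}N$ equals $(N-\frac12(\operatorname{tr}N)I)^2$ up to a scalar matrix. Thus (II) holds with $a'=a$. Both possibilities have been discarded.

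Suppose $d=2$. Then $Z\cong\mathbb P^1$, and $B|_Z$ has rank exactly one everywhere. So $B|_Z=vv^T$ for a vector $v$ of binary quadratics, and
$$B=(Lp)(Lp)^T+cG$$
with $L,G$ constant. Reality gives $\bar L=\pm L$, so $G$ is real. If $G$ has distinct eigenvalues, its four zeros on $\Omega$ put us in Lemma 7. Otherwise $G\in\operatorname{span}(I,n^2)$ for a real unit vector $n$. Then $L$ and $n$ prescribe $W[X,\cdot]$ for all $X$ orthogonal to $I$ and $n^2$. This leaves at most $9+2+3=14$ parameters.

*Case 3: there are finitely many acoustic axes.*

By Lemma 3, there is an irreducible curve of pairs $(p,u)\in\mathbb P^2\times\Omega$, with $p$ nonconstant, on which
$$\Gamma(u)p=0,\qquad \Gamma(p)u\in\mathbb Cu.$$

First suppose that $u$ is constant. A real rotation makes $u=(1,i,0)$, which accounts for two parameters. The nonzero matrix $\Gamma(u)$ has rank one, so $W(p,u)=\phi(p)^2$ and $p$ runs over the line $\phi=0$. The eigenvector condition gives $e_3^T\Gamma(p)u=\phi(p)\psi(p)$ for a linear form $\psi$.

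The forms $\phi,\psi$ have twelve real parameters. They prescribe $W[X,\cdot]$ for $X=u^2$, $X=u\odot e_3$ and their conjugates. Symmetry on the pairs $(u^2,u\odot e_3)$ and $(u^2,\bar u^2)$ requires
$$\phi(u)\big(\psi(u)-\phi(e_3)\big)=0,\qquad \phi(\bar u)^2\in\mathbb R.$$
These equations have real codimension three. The total is at most $2+12-3+3=14$.

Now suppose that $u$ is nonconstant. Then $\det\Gamma$ vanishes on $\Omega$. The generic rank there is two, by Lemma 7. The kernel defines a nonconstant morphism $\nu:\Omega\to\mathbb P^2$ over $\mathbb R$. Tangent vectors to the locus $\det\Gamma|_\Omega=0$ satisfy
$$\dot W(u,\nu(u))=0\qquad(u\in\Omega).$$
In other words, the quadratic form $\dot a$ vanishes on the curve $\eta(u)=u\odot\nu(u)$.

If the coordinates of $\eta$ span at least four dimensions, their pairwise products span at least seven, as one sees from orders of vanishing at a point. This gives the required seven conditions.

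It remains to treat the case where $\eta$ lies in a projective plane. Then $\nu(u)\ne u$ in general, because the $u^2$ span five dimensions. The plane is not contained in $\det=0$. Indeed, the coefficient of $x^2y$ in $\det(x\eta(u)+y\eta(u'))$ is a nonzero constant times
$$\det(u,\nu(u),u')\,\det(u,\nu(u),\nu(u')).$$
If this vanished identically, the image of $\nu$ would be a line containing every $u\in\Omega$. So the image of $\eta$ lies in a plane cubic.

The map $\eta$ is given by binary forms of degree $2+\deg\nu$ without common zeros. We have $\deg\nu\ge2$, because $\Omega$ has no real points and so is not isomorphic over $\mathbb R$ to a line. Hence $\eta$ is not birational onto its image. Since $u\odot\nu$ determines the unordered pair $\{u,\nu\}$, the map $\nu$ is an involution of $\Omega$.

Involutions depend on two parameters. Fix one, and take general $u_1,u_2,u_3\in\Omega$. The nine conditions $\Gamma(u_j)\nu(u_j)=0$ are independent. To see this, note that modulo the squares of the other two points, $u_j^2$ is nonzero and $x\mapsto\nu(u_j)\odot x$ is injective. There are thus at most $21-9+2=14$ parameters. ∎

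### 4.6. Quadratic intertwiners

For a quaternion $\xi=(\xi_0,\vec\xi\,)$, put
$$R_\xi x=(\xi_0^2-|\vec\xi|^2)x+2(\vec\xi\cdot x)\vec\xi+2\xi_0\,\vec\xi\times x.$$
Then $R_\xi^TR_\xi=|\xi|^4I$ and $R_\xi R_\zeta=R_{\xi\zeta}$. The entries of $R_\xi$ together with $|\xi|^2$ span all quadratic forms in $\xi$. So $R_\xi=0$ only for $\xi=0$, even over $\mathbb C$. Over a field of characteristic zero, every element of $SO_3$ has the Euler–Rodrigues form $R_\xi/|\xi|^2$.

*Proof of Theorem E(3).* Parametrize the conic $c=0$ by real binary quadratics. Binary forms of degree $2k$ are then restrictions of ternary forms of degree $k$.

The matrix $M$ is not divisible by $c$, since otherwise $\Gamma$ would have a constant eigenvector. On the conic, $M^TM$ is scalar, and it is nonzero by reality. So $M$ is there a rational multiple of an element of $SO_3(\mathbb R(s))$. Clearing denominators gives
$$M|_{c=0}=\rho R_\xi,$$
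where $\xi$ consists of coprime real binary forms of degree $j$, and $\rho$ is a real form of degree $4-2j$. Thus $j\in\{0,1,2\}$.

Below, $P$ is a constant real matrix, $G=P^TP$, and $\equiv$ denotes equality up to a scalar matrix.

*Case $j=0$.* Here $M=\rho Q-cP$, with $Q$ constant orthogonal and $\rho$ a ternary quadratic. Hence
$$\Gamma\equiv cG-\rho(P^TQ+Q^TP).$$
So $\Gamma$ takes values in a three-dimensional space containing $I$. Such spaces have six parameters, and (S3) leaves six more.

*Case $j=2$.* Up to sign, $M=R_\xi-cP$ with $\xi$ linear in $p$. Hence
$$\Gamma\equiv cG-P^TR_\xi-R_\xi^TP.$$

Suppose $G$ has a repeated eigenvalue. After rotating coordinates and multiplying $M$ on the left by a rotation, we have $P=\operatorname{diag}(\mu,\mu,\mu')$. Put $u=(1,i,0)$ and $\phi=\vec\xi\cdot u$. Then $W(p,u)=-4\mu\phi(p)^2$. Wherever $\phi=0$, the vector $u$ is an eigenvector of $R_\xi$ and $R_\xi^T$, hence of $\Gamma$. By Lemma 3, $\Sigma$ is infinite, a contradiction.

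So $G$ has four distinct zeros $u\in\Omega$. At each of them, $W(p,u)=-2Pu\cdot R_\xi u$ and $Pu$ is isotropic. If $Pu\ne0$, write $Pu=gu$ with $g\in SO_3(\mathbb C)$, and $g^TR_\xi=R_\zeta$ with $\zeta$ linear in $p$. Then $W(p,u)=-4(\vec\zeta\cdot u)^2$. In all cases $\operatorname{rank}\Gamma(u)\le1$, and Lemma 7 applies.

*Case $j=1$.* Here $M=mN-cP$, where $m$ is a linear form and $N$ is a linear matrix with $N^TN\equiv cG_1$. The constant matrix $G_1$ is not scalar, by Lemma 5 and $j\ne0$. We have
$$\Gamma\equiv cG+m^2G_1-m(P^TN+N^TP).\tag{5}$$
The eigenvalues of $G$ are distinct, since otherwise $m=0$ would be a line of acoustic axes.

Identify $c$ with its matrix and $m$ with a vector. For general $u\in\Omega$, define $N_up=N(p)u$ and $w=N_u^TPu$. Then $N_u^TN_u=G_1(u)c$ with $G_1(u)\ne0$, so $w^Tc^{-1}w=G(u)G_1(u)$. By (S1) and (5),
$$\Gamma(u)=G(u)c+G_1(u)mm^T-mw^T-wm^T=G(u)\,U^TcU,\qquad U=I-\frac{c^{-1}wm^T}{G(u)}.$$
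Consequently, on $\Omega$,
$$\det\Gamma(u)=(\det c)\,G(u)\big(G(u)-m^Tc^{-1}w\big)^2.\tag{6}$$

Let $\mathcal F$ be the set of real triples $(\Pi,\operatorname{span}(I,G),W)$ such that $\Pi=\ker m$ is a plane, $G$ has distinct eigenvalues, and $\Gamma|_\Pi=c_1G+q_1I$ for some binary quadratics $c_1,q_1$. By (5), our tensor occurs in $\mathcal F$.

The first two entries of a triple have $2+4$ parameters. If the form $G|_\Pi$ is scalar, only four of these remain, and (1) leaves at most four for $(c_1,q_1)$. With (S3), this gives $4+4+6=14$.

Otherwise (1) says that $W|_{\Pi\times\Pi}$ is a symmetric tensor in $G|_\Pi$ and $I|_\Pi$. This leaves three parameters for $(c_1,q_1)$, and gives $6+3+6=15$. The part with $\det c_1=0$ has dimension at most $14$.

The remaining part of $\mathcal F$ is a disjoint union of the lines
$$W+s\,m(p)^2m(u)^2,\qquad s\in\mathbb R.$$
For $u\in\Omega$, the form $\Gamma(u)$ restricts to $G(u)c_1$ on $\Pi$. Along such a line, $\det\Gamma|_\Omega$ therefore changes by a nonzero constant times $s\,m^2G^2$.

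The binary forms of degree twelve that equal $G$ times a square form a Zariski closed cone. This cone does not contain $m^2G^2$, because $G$ has simple zeros on $\Omega$. So each line has only finitely many points at which $\det\Gamma|_\Omega$ has the form (6). The dimension is again at most $14$. ∎

**Remark.** The proof gives an explicit sufficient condition for uniqueness. In case (II), $\det\Gamma|_\Omega$ is a square. In case (III) with $j=1$ or $2$, it has at most four simple zeros. Hence any patch determines $a\in E^+$ if $a$ has no mirror, $\Sigma_a$ is finite, the matrices $A(p)$ span at least three dimensions, and $\det\Gamma|_\Omega$ has at least five simple zeros.
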